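\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\FIND}{\textsf{FIND}}

\begin{document}
\title{Multiparty Lower Bounds from Two-Player Lower Bounds,\\ for Every Problem on a Union of Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each of $k$ players holds a subset of $[n]$, and that they must solve a problem about the union of their sets in the \emph{coordinator model}. We show that if two players need $\Omega(n)$ bits of randomized communication, then $k$ players need $\Omega(nk)$ bits. This holds for every $k$ and for every function, promise problem and search problem. It loses no logarithmic factor, and it uses the two-player bound as a black box. The tight bounds for set disjointness, Tribes and approximate distinct elements, which had separate proofs, follow at once. For problems on a union, the theorem answers a question of Phillips, Verbin and Zhang.

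More generally, a two-player bound of $T$ gives a $k$-player bound of $\Omega(kT^2/(n\log(2+n/T)))-n$, and the quadratic dependence on $T$ cannot be improved. For total Boolean functions we show that the $k$-player cost is always $k$ times a quantity polynomially related to the two-player cost, up to powers of $\log n$.
\end{abstract}

\section{Introduction}

We study number-in-hand communication among $k$ players, where player $i$ holds a set $X_i\subseteq[n]$. A \emph{union problem} $f$ assigns to each $Z\subseteq[n]$ a nonempty set of acceptable answers, and the task is to find an acceptable answer for $Z=X_1\cup\dots\cup X_k$. Coordinate-wise OR and counting distinct elements are union problems. After complementing the inputs, so are coordinate-wise AND and set disjointness. So is every graph problem in which the edges are spread over the players with repetitions allowed.

We work in the \emph{coordinator model}: each player has a private link to a coordinator, who has no input and announces the answer. The cost is the total number of bits on all links. Let $R_k(f)$ be the least worst-case cost of a public-coin protocol with error $1/4$. Let $R(f)$ be the ordinary public-coin complexity, with error $1/3$, when Alice holds $a$, Bob holds $b$, and the transcript and coins must determine an answer for $a\cup b$.\footnote{Any constants $0<\delta<\delta'<1/2$ can replace $1/4$ and $1/3$. For decision problems they can be equal, by amplification.}

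Sending all inputs costs $nk$ bits. A series of papers has shown, one problem at a time, that this is optimal. We prove the general statement.

\begin{theorem}\label{thm:linear}
Let $0<\alpha\le1$. Every union problem with $R(f)\ge\alpha n$ satisfies
\[
R_k(f)=\Omega\!\left(\frac{\alpha^3}{\log(2/\alpha)}\cdot nk\right)\qquad\text{for all }k\ge2 .
\]
\end{theorem}

All hidden constants in this paper are absolute.

\subsection{Warm-Up}

One might hope that $R_k(f)=\Omega(k\cdot R(f))$ always holds. It does not, and the counterexample suggests the correct statement. In the problem $t$-\FIND{} we are promised that $|Z|\ge n/2$, and we must name $t$ elements of $Z$.

Call a random set an \emph{$\eps$-sample} if it contains each element independently with probability $\eps$. If $|X|\le s$ and $S$ is a public $\eps$-sample of $[n]$, then $X\cap S$ can be sent with
\begin{equation}\label{eq:code}
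O\big(1+\eps s\log(2n/s)\big)
\end{equation}
bits in expectation. To see this, send the gaps between its elements within $S$, and apply Jensen's inequality.

\begin{proposition}\label{prop:find}
For $2\le t\le n/8$, the problem $t$-\FIND{} has $R=\Theta(t)$ and $R_k=O\big(k+(t+kt^2/n)\log(n/t)\big)$.
\end{proposition}

\begin{proof}
Give Alice a random set of size $\lceil n/2\rceil$ and give Bob nothing. Any fixed answer is correct with probability at most $(2/3)^t$, so $R=\Omega(t)$.

A public $(8t/n)$-sample $S$ contains $t$ elements of $Z$ except with probability $e^{-9t/8}<1/8$. Two players can announce their inputs on $S$. With $k$ players, the coordinator first asks whether anyone holds $t$ elements, and if so collects $t$ elements from one such player. Otherwise every player sends $X_i\cap S$, and \eqref{eq:code} applies with $s=t$. Both protocols abort at eight times their expected cost.
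\end{proof}

\subsubsection{Discussion}
For $t=\sqrt n$ the cost is about $k+\sqrt n$, far below $k\sqrt n$. The reason is that a few players may hold so much of $Z$ that the coordinator gets many elements without involving the others. Our main technical result says that this is essentially the only way to beat the factor $k$. If a problem stays hard for two players who receive a random sample of the input for free, then $k$ players must pay the factor $k$, scaled by the sampling rate.

\subsection{Motivation, Previous Work and Related Models}

Coordinator lower bounds apply to distributed monitoring and, after dividing by $O(\log k)$, to player-to-player message passing. Phillips, Verbin and Zhang~\cite{PVZ} introduced symmetrization to prove such bounds, and obtained $\Omega(nk)$ for several coordinate-wise problems. They pointed out that their method does not seem to reach set disjointness, and that it needs a new distributional two-player bound for each application. They asked for a way to use standard randomized lower bounds instead.

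Later progress treated individual problems. Braverman, Ellen, Oshman, Pitassi and Vaikuntanathan~\cite{BEOPV} proved $\Omega(nk)$ for disjointness when $k=\Omega(\log n)$. Chattopadhyay and Mukhopadhyay~\cite{CM} extended this to Tribes and to all $k$. Woodruff and Zhang settled approximate distinct elements~\cite{WZ14} and treated many exact problems~\cite{WZ13}. The general theorems in \cite{PVZ,WZ13} concern a new problem assembled from $k$ copies of a two-player function. We know of no earlier theorem that gains a factor $k$ between the two-player and $k$-player versions of an arbitrary union problem.

We build on several known ideas. Hiding important elements among noise comes from \cite{PVZ}. Lemma~\ref{lem:mask} adapts the two information costs of \cite{BEOPV} and the Hellinger method of \cite{BJKS}. Controlling correlations by revealing a random number of coordinates is the pinning technique of \cite{Mon,RT}. Compressing a protocol in phases by rejection sampling is due to Barak, Braverman, Chen and Rao~\cite{BBCR}, and our use of public random points follows \cite{BR,LE}. For total functions we use structural results of Knop, Lovett, McGuire and Yuan~\cite{KLMY} and of Bhattacharya, Byramji, Chattopadhyay, Dahiya and Lovett~\cite{BBCDL}. In query complexity, an analogous composition theorem for outer functions of linear complexity appears in \cite{CKM}.

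\subsection{Our Results and Paper Outline}

For $1\le s\le n$, call $f$ \emph{$s$-sparse} if every answer is acceptable when $|Z|>s$. Put
\[
D=s\log(2n/s),
\]
which is the length of one input up to a constant factor. Every union problem is $n$-sparse, with $D=n$. Define $R(f\mid\eps)$ like $R(f)$, except that an $\eps$-sample of the $2n$ input bits of Alice and Bob, with their positions, is shown to both for free.

\begin{theorem}\label{thm:sample}
Let $f$ be $s$-sparse, $k\ge2$, $0<\eps\le1$, and $T=R(f\mid\eps)\ge1$. Then
\[
R_k(f)+D=\Omega\!\left(\frac{\eps kT}{\log(2+n/T)}\right).
\]
\end{theorem}

Paying for the sample gives a bound in terms of $R(f)$ alone.

\begin{theorem}\label{thm:quad}
Let $f$ be $s$-sparse, $k\ge2$, and $T=R(f)\ge1$. Then
\[
R_k(f)+D=\Omega\!\left(\frac{kT^2}{D\log(2+n/T)}\right).
\]
\end{theorem}

For $D=n$ and $kT^2/n\ge n+k$, Proposition~\ref{prop:find} shows that this is optimal up to a factor $O(\log^2(2+n/T))$. Theorems~\ref{thm:linear}, \ref{thm:sample} and \ref{thm:quad} are proved in Section~\ref{sec:main}.

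In Section~\ref{sec:total} we treat total Boolean functions, where the factor $k$ appears even if $T$ is far below $n$. A \emph{group test} asks whether $Z$ meets a given set, and it costs $k$ bits. Let $\GT(f)$ be the number of adaptive group tests needed to compute $f$ deterministically. Note that $R(f)\le2\,\GT(f)$.

\begin{theorem}\label{thm:total}
For every $f:2^{[n]}\to\{0,1\}$ and all $n,k\ge2$,
\[
\Omega\!\left(k\cdot\big(\GT(f)/\log^2n\big)^{1/4}\right)\le R_k(f)\le k\cdot\GT(f).
\]
\end{theorem}

For $k=2$ this bounds the deterministic complexity by $O(R(f)^4\log^2n)$; the exponent in \cite{BBCDL} is $5$. Section~\ref{sec:apps} gives applications.

\section{Preliminaries}

Logarithms are to base $2$, and $\log^+x=\max(0,\log x)$. We identify sets with their indicator vectors, and $z_S$ is the restriction of $z$ to $S$.

\paragraph{The model.}
In each step the coordinator picks a player and either sends a bit or requests one. A reply depends only on the player's input, the public coins and the history of that player's link. Up to constant factors this is the model of \cite{BEOPV}. The transcript $\tau_i$ of link $i$ is the transcript of a two-party protocol between player $i$ and everyone else. It is a string over four symbols, so for a deterministic protocol of cost $C$ and any input distribution,
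\begin{equation}\label{eq:links}
\sum_iH(\tau_i)=O(C+k).
\end{equation}
A group test takes one request to each player, and then one bit to each player to report the result. In Theorem~\ref{thm:total} we count such a pair as one unit; elsewhere constant factors are hidden.

\begin{lemma}\label{lem:easy}
We have $R_k(f)\ge R(f)$, and $R(f)=O(D)$ if $f$ is $s$-sparse. If $R(f)\ge1$ then $R_k(f)\ge k/12$.
\end{lemma}
\begin{proof}
Alice and Bob can act as players 1 and 2, or they can send their sets. For the last claim, suppose that the cost is below $k/12$. On empty inputs, some player is contacted with probability below $1/12$. Giving all of $Z$ to this player shows that the answer on empty inputs is acceptable for $Z$ with probability at least $2/3$. Hence $R(f)=0$.
\end{proof}

\paragraph{Information and Hellinger distance.}
Let $h^2(P,Q)=1-\sum_y\sqrt{P(y)Q(y)}=\frac12\|\sqrt P-\sqrt Q\|_2^2$. We use the following standard facts; see \cite{BJKS}. The function $h$ is a metric. Its square is jointly convex, obeys data processing, and is at most $\KL(P\|Q)$. If two joint laws share a marginal, their $h^2$ is the average $h^2$ of the conditional laws. The transcript laws $P_{uv}$ of a private-coin two-party protocol on inputs $u,v$ obey the \emph{cut-and-paste} identity $h(P_{00},P_{11})=h(P_{01},P_{10})$.

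We also use the chain rule in a random order. Let $M_\rho$ be a $\rho$-sample of the coordinates of $z$, independent of $(z,V,G)$. Ordering the coordinates by independent uniform labels in $[0,1]$ gives
\begin{equation}\label{eq:area}
\int_0^1\sum_e I\big(z_e;V\mid G,\,M_\rho\setminus e,\,z_{M_\rho\setminus e}\big)\,d\rho=I(z;V\mid G)\le H(V\mid G).
\end{equation}

The next lemma is proved in Appendix~\ref{app:bit}. Here $H(\theta)$ is the binary entropy.

\begin{lemma}\label{lem:bit}
Let $x$ be a random bit whose less likely value has probability $\beta$. Given $x$, let $V$ have law $P_x$ and let $V'$ have law $P'_x$. Then
\begin{enumerate}
\item[(a)] $I(x;V)=\Omega(\beta)\,h^2(P_0,P_1)$;
\item[(b)] $I(x;V')\le H(\theta)+O(\log(1/\theta))\big(I(x;V)+\E\,h^2(P_x,P'_x)\big)$ for every $0<\theta\le1/2$.
\end{enumerate}
\end{lemma}

\subsection{Two-Party Simulation}

Suppose that a party sends a bit with law $p$, while the public predicts the law $q$. We attach to the bit a random \emph{flag}, which is rare when the prediction is good. The following two lemmas are proved in Appendices~\ref{app:flag} and \ref{app:sim}.

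\begin{lemma}\label{lem:flag}
To each pair $p,q$ of laws on $\{0,1\}$ one can assign a joint law $\Phi(p,q)$ of a bit and a flag, in which the bit has law $p$, so that:
\begin{enumerate}
\item[(a)] the flag is raised with probability $\kappa=O(h^2(p,q))$;
\item[(b)] $h^2(\Phi(p,q),\Phi(p',q))=O(h^2(p,p'))$;
\item[(c)] if $\kappa<1$, the law $\tilde p$ of the bit given no flag vanishes wherever $q$ does, and $\E_{y\sim q}(\tilde p(y)/q(y))^4\le1+\kappa/2$.
\end{enumerate}
\end{lemma}

Consider a finite binary tree. Each inner node $v$ belongs to Alice or to Bob, and it has a public law $q_v$ and a law $p_v$ known to its owner. A \emph{flagged run} starts at the root, draws a bit and a flag from $\Phi(p_v,q_v)$ at each node, and moves to the child named by the bit. Let $\kappa_t$ be the flag probability at step $t$. A \emph{forecast} is a public rule that computes a number $\lambda_t\in[0,1]$ from the earlier bits and flags.

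\begin{lemma}\label{lem:sim}
For every forecast, Alice and Bob can sample the flagged run exactly, using public coins, with expected communication
\[
O\Big(1+\E\sum_t\big(\lambda_t+\kappa_t+\kappa_t\log^+(\kappa_t/\lambda_t)\big)\Big).
\]
\end{lemma}

This bound does not depend on the depth of the tree. We also need to know that flags do not make two runs much easier to tell apart.

\begin{lemma}\label{lem:stable}
Take two flagged runs with transition laws $(p_v)$ and $(p'_v)$ and the same $(q_v)$. Record all bits, and the flags at some fixed set of nodes. The $h^2$ between the two records is at most a constant times the $h^2$ between the two sequences of bits.
\end{lemma}
\begin{proof}
Let $g(v)$ be the $h^2$ between the bit sequences from $v$ onwards, and let $\hat g(v)$ be the same for the records. Then
\[
g(v)=h^2(p_v,p'_v)+\sum_y\sqrt{p_v(y)p'_v(y)}\;g(vy).
\]
In the corresponding recurrence for $\hat g$, the first term grows by at most a constant factor $K\ge1$, by Lemma~\ref{lem:flag}(b). The coefficient of $\hat g(vy)$ does not grow, by Cauchy--Schwarz. Induction from the leaves gives $\hat g\le Kg$.
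\end{proof}

\section{Union Problems}\label{sec:main}

\subsection{Proof Idea}

Alice and Bob each simulate half of the players, and each hands every one of their elements to a random player on their own side. They also give every player a random half of a common pool of \emph{noise} elements, taken from the free sample. The noise does not change the union. We then compress the whole $k$-player conversation by a factor of about $\eps k$, in three steps.

First, a player does not know which of its elements are noise. So, except on few elements, the transcript barely changes when the player receives one more element.

Second, we deduce that the transcript says little about the inputs. This needs an argument, because we do not get to choose the hard distribution and its coordinates may be strongly correlated. If moving an element from player $i$ to another player changes little, then link $i$ says about as much about this element as about one that $i$ does not own. Player $i$ owns a random $2/k$ fraction of its side's coordinates, and \eqref{eq:area} bounds the information summed over all coordinates. This is where the factor $k$ is gained.

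Third, we turn information into communication. The compression theorem of \cite{BBCR} would lose powers of $\log(nk)$. We avoid the loss by using flags, which mark the places where the public prediction is wrong. By Lemma~\ref{lem:stable} the second step still works when the flags are included, and then Lemma~\ref{lem:sim} applies.

\subsection{The Proof}

We begin with the effect of noise on a single link.

\begin{lemma}\label{lem:mask}
Let $W$ be an $\eta$-sample of a finite set $U$, where $0<\eta\le1/2$, and let $N$ be a uniformly random subset of $W$. Consider a deterministic two-party protocol with transcript $\tau$, in which the first party holds $N$ and the second holds $W$ and independent coins $\xi$. Let $P^W$ be the law of $(\tau,\xi)$ given $W$, and let $P^W_e$ be this law when the first party is given $N\cup\{e\}$ instead. Then
\[
\E_W\sum_{e\notin W}h^2(P^W,P^W_e)=O(H(\tau)/\eta).
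\]
\end{lemma}

\begin{proof}
Order $U$ and put $K_e=(N_{<e},W_{>e})$. Given $K_e$, let $P_{uv}$ be the law of $\tau$ when we force $N_e=u$ and $W_e=v$. The first party's remaining data $N_{>e}$ is independent of the second party's remaining data $(W_{<e},\xi)$. So cut-and-paste applies, and
\[
h(P_{00},P_{10})\le h(P_{00},P_{01})+h(P_{00},P_{11})\le2h(P_{00},P_{01})+h(P_{01},P_{11}).
\]
The pairs $(N_e,W_e)$ are independent. The chain rule and Lemma~\ref{lem:bit}(a) therefore give
\begin{align*}
H(\tau)&\ge\sum_eI(N_e;\tau\mid W,N_{<e})\ge\sum_eI(N_e;\tau\mid K_e,W_e)=\Omega(\eta)\sum_e\E\,h^2(P_{01},P_{11}),\\
H(\tau)&\ge\sum_eI(W_e;\tau\mid N,W_{>e})\ge\sum_eI(W_e;\tau\mid K_e,N_e)=\Omega(\eta)\sum_e\E\,h^2(P_{00},P_{01}).
\end{align*}
Thus $\sum_e\E\,h^2(P_{00},P_{10})=O(H(\tau)/\eta)$.

Now fix $v=0$. By the rectangle property, the law of $(W_{<e},\xi)$ given $K_e$ and $\tau$ is the same for $u=0$ and $u=1$. So $\E\,h^2(P_{00},P_{10})$ equals the $h^2$ between the two laws of $(N_{<e},W,\tau,\xi)$. Discarding $N_{<e}$ shows that it is at least $\E[h^2(P^W,P^W_e)\mid e\notin W]$.
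\end{proof}

\paragraph{Reduction.}
Let $k\ge4$. We may assume that $k=2m$, since an extra player can be given the empty set and simulated by the coordinator. Fix a deterministic protocol $\Pi$ that sends at most $C$ bits on every input. Fix any distribution $\mu$ on pairs $(a,b)$ of sets of size at most $s$. Put
\[
\eta=\eps/2,\qquad J=\frac{C+k+D}{\eps k}\ge1 .
\]
Let $U$ consist of two copies of $[n]$, and let $z\subseteq U$ be $a$ in the first copy and $b$ in the second. Alice's \emph{side} consists of the first copy and $m$ of the players, and Bob's side consists of the rest. Write $U_i$ for the copy on player $i$'s side. Independently of $z$, draw:
\begin{itemize}
\item for each $e\in U$ a uniformly random player $\own(e)$ on its side, and put $O_i=\own^{-1}(i)$;
\item an $\eta$-sample $W$ of $U$, and independent uniformly random subsets $N_1,\dots,N_k$ of $W$;
\item a uniform $\rho\in[0,\eta]$ and a $\rho$-sample $M$ of $U$.
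\end{itemize}
Player $i$ receives $z\cap U_i\cap(O_i\cup N_i)$, viewed as a subset of $[n]$. The union of the $k$ inputs is always $a\cup b$.

The \emph{public data} is $(\own,W,\rho,M,z_{W\cup M})$. Given $\rho$, the set $W\cup M$ is a sample of rate at most $\eps$. So Alice and Bob can generate the public data from the free sample and public coins. Put
\[
G_i=(O_i,W,\rho,M,z_{W\cup M}),\qquad x_i=z_{O_i}.
\]

View $\Pi$ as a binary tree whose inner nodes are the coordinator's requests. Suppose that $v$ is a request to player $i$. Let $p_v$ be the law of the reply when $N_i$ is uniform among the subsets of $W$ consistent with the history of link $i$. It depends only on that history, $G_i$ and $x_i$, so the party simulating $i$ knows it. Given $z$ and the public data, the sets $N_i$ stay independent after conditioning on any partial transcript. Hence the walk with transition laws $p_v$ produces exactly the transcript of $\Pi$.

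Let $q_v$ be the law of the reply given only $G_i$ and the history of link $i$, including the current request, when $z\sim\mu$. Laws conditioned on impossible events are taken to be uniform. This defines a flagged run. Let $Y_i$ be its sequence of flags on link $i$, and put
\[
\Lambda_i=I(x_i;\tau_i,Y_i\mid G_i).
\]

\begin{lemma}\label{lem:cost}
Given the public data, Alice and Bob can sample the transcript of $\Pi$ exactly, with $O(1+\sum_i\Lambda_i)$ bits in expectation over $\mu$ and all other randomness.
\end{lemma}
\begin{proof}
At a request to player $i$, let the forecast $\lambda_t$ be the probability of a flag given $G_i$, the history of link $i$ and its earlier flags. In the sums below, $t$ ranges over the requests to player $i$.

The chain rule along $\tau_i$ gives $\E\sum_t\KL(p_t\|q_t)\le I(x_i;\tau_i\mid G_i)\le\Lambda_i$. By the definition of $\lambda_t$ and Lemma~\ref{lem:flag}(a),
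\[
\E\sum_t\lambda_t=\E\sum_t\kappa_t=O(\Lambda_i).
\]
Applying the chain rule with the flags included, and then data processing, gives $\E\sum_t\KL(\kappa_t\|\lambda_t)\le\Lambda_i$, where the divergences are between Bernoulli laws. Finally $\kappa\log^+(\kappa/\lambda)\le\KL(\kappa\|\lambda)+2\kappa$. Sum over $i$ and apply Lemma~\ref{lem:sim}.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:info}
$\sum_i\Lambda_i=O(J\log(2+n/J))$.
\end{lemma}
\begin{proof}
For a player $j$ and $e\in U_j$, compare the full transcript of $\Pi$ with the one obtained by adding $e$ to $O_j$, leaving all other players unchanged. Let $\delta_j(e)$ be the $h^2$ between their laws given $(z,\own,W)$, and let $\Delta_j(e)=\E[\delta_j(e)\mid e\notin W]$. Fix $z$ and $\own$, and apply Lemma~\ref{lem:mask} to link $j$, with $\xi$ generating the other players' noise. The triple $(W,\tau_j,\xi)$ determines the full transcript, so
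\begin{equation}\label{eq:influence}
\sum_{e\in U_j}\Delta_j(e)=O(H(\tau_j)/\eps).
\end{equation}

\emph{Three experiments.}
Fix $i$ and $e\in U_i$. Draw all the variables of the reduction except $\own(e)$, conditioned on $e\notin W$. Draw $j$ uniformly from the other $m-1$ players on $i$'s side. In Experiment~0 player $j$ owns $e$, in Experiment~1 player $i$ owns it, and in Experiment~2 both do. Let $G$ be $G_i$ with $O_i$ replaced by $O_i\setminus e$.

In each experiment, generate the flags of link $i$ by $\Phi(p_v,q_v)$. Here $p_v$ is the true reply law of that experiment, while $q_v$ is always the prediction from Experiment~1, which is determined by $G$. Let $V^c$ denote $(\tau_i,Y_i,z_{O_i\setminus e})$ in Experiment~$c$.

Expand $\Lambda_i$ by the chain rule over $e\in O_i$. The term for $e$ is at most $I(z_e;\tau_i,Y_i,z_{O_i\setminus e}\mid G_i)$, and it vanishes if $e\in W$. Since $i$ owns $e$ with probability $1/m$, Lemma~\ref{lem:bit}(b) gives, for $0<\theta\le1/2$,
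\begin{equation}\label{eq:split}
\begin{split}
\Lambda_i&\le\frac1m\sum_{e\in U_i}I(z_e;V^1\mid G)\\
&\le\frac{nH(\theta)}m+\frac{O(\log(1/\theta))}m\sum_{e\in U_i}\Big(\E\,h^2(V^0,V^1)+I(z_e;V^0\mid G)\Big).
\end{split}
\end{equation}
The laws inside $h^2$ are conditioned on $G$ and $z_e$. By convexity we may also condition them on $z$, on $j$, and on the owners of all other elements.

\emph{The Hellinger term.}
We pass through Experiment~2. It arises from Experiment~0 by adding $e$ to $O_i$. By Lemma~\ref{lem:stable}, and since $\own(e)\ne i$ has probability at least $1/2$,
\[
\E\,h^2(V^0,V^2)=O\big(\E[\delta_i(e)\mid e\notin W,\ \own(e)\ne i]\big)=O(\Delta_i(e)).
\]
Experiment~2 also arises from Experiment~1 by adding $e$ to $O_j$. In these two experiments the flags of link $i$ are obtained from the transcript by the same rule. By data processing,
\[
\E\,h^2(V^1,V^2)\le\frac1{m-1}\sum_{j\ne i}\E[\delta_j(e)\mid e\notin W,\ \own(e)=i].
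\]
Summed over the $m$ choices of $i$ on the side of $e$, the right side is at most $2\sum_j\Delta_j(e)$. By \eqref{eq:influence} and \eqref{eq:links},
\begin{equation}\label{eq:hell}
\sum_i\sum_{e\in U_i}\E\,h^2(V^0,V^1)=O((C+k)/\eps).
\end{equation}

\emph{The information term.}
In Experiment~0 the flags $Y_i$ are generated from $(G,\tau_i,z_{O_i\setminus e})$ with fresh randomness, so they add no information about $z_e$. Without them, Experiment~0 is the original reduction conditioned on $e\notin O_i\cup W$. This event is determined by $G_i$ and has probability at least $1/4$. Hence
\[
I(z_e;V^0\mid G)\le4\,I(z_e;\tau_i,x_i\mid G_i),
\]
where the right side refers to the original reduction. There, $(\rho,M)$ is independent of $(z,O_i,W,\tau_i)$, and the case $e\in M$ contributes nothing. Apply \eqref{eq:area}, conditioning on $(O_i,W,z_W)$. As $\rho$ is uniform in $[0,\eta]$, we get
\[
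\sum_eI(z_e;\tau_i,x_i\mid G_i)\le\frac{H(\tau_i)+H(x_i\mid O_i)}\eta .
\]
The sets $O_i$ partition $U$ and $|z|\le2s$, so $\sum_iH(x_i\mid O_i)\le\sum_eH(z_e)=O(D)$. Therefore
\begin{equation}\label{eq:ghost}
\sum_i\sum_{e\in U_i}I(z_e;V^0\mid G)=O((C+k+D)/\eps).
\end{equation}

Substituting \eqref{eq:hell} and \eqref{eq:ghost} into \eqref{eq:split} gives $\sum_i\Lambda_i\le2nH(\theta)+O(J\log(1/\theta))$. Take $\theta=\min(1/2,J/n)$.
\end{proof}

We can now prove the theorems. For $k\le3$ they follow from Lemma~\ref{lem:easy}, so let $k\ge4$. Put $C=R_k(f)$. The same lemma gives $C\ge k/12$, and thus $J=O((C+D)/(\eps k))$.

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $\mu$ be any distribution on pairs with $|a\cup b|\le s$. Alice and Bob draw the coins of an optimal $k$-player protocol in public, and simulate the resulting deterministic protocol. The simulation is exact, so the error is at most $1/4$. By Lemmas~\ref{lem:cost} and \ref{lem:info}, the expected cost is $O(J\log(2+n/J))$.

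Aborting at twelve times this cost leaves error at most $1/3$ under $\mu$. Since $\mu$ was arbitrary, the minimax theorem gives $T=O(J\log(2+n/J))$. This implies $J=\Omega(T/\log(2+n/T))$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Run the same simulation, but let Alice and Bob send the sample to each other first. By \eqref{eq:code} there is a constant $K$ such that, for every $\eps$,
\[
T\le K\big(\eps D+J\log(2+n/J)\big).
\]
Take $\eps=\min(1,T/(2KD))$, which is $\Theta(T/D)$ by Lemma~\ref{lem:easy}. Again $J=\Omega(T/\log(2+n/T))$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Theorem~\ref{thm:quad} with $D=n$ gives $C+n=\Omega(\alpha^2nk/\log(2/\alpha))$. By Lemma~\ref{lem:easy} we have $n\le C/\alpha$.
\end{proof}

\section{Total Functions}\label{sec:total}

\subsection{Proof Idea}

Write $f:2^{[n]}\to\{0,1\}$ as a real multilinear polynomial in the variables $y_e=\mathbf 1[e\notin Z]$. Let $r$ be its number of monomials, which is the rank of the matrix $f(a\cup b)$. Let $\ell$ be the largest number of disjoint sets $B_1,\dots,B_\ell$ inside some $Z$ such that $f(Z\setminus B_j)\ne f(Z)$ for all $j$. This is the monotone block sensitivity of the polynomial. Knop et al.~\cite{KLMY} show that
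\begin{equation}\label{eq:klmy}
\GT(f)=O(\ell^2\log(2r)\log n).
\end{equation}
(They prove that every nonconstant restriction has a variable lying in an $\Omega(1/\ell^2)$ fraction of its nonconstant monomials. Querying such variables gives a decision tree with $O(\ell^2\log(2r))$ zero answers on each path, and binary search finds the next zero with $O(\log n)$ group tests.)

We bound both $\ell$ and $\log r$ by the communication per player. Theorem~\ref{thm:linear} controls sensitivity to removing elements, and Lemma~\ref{lem:mask} controls sensitivity to adding them. Large rank forces one of the two to be large.

\subsection{The Proof}

Assume that $f$ is not constant, and put $c=R_k(f)/k\ge1/12$.

\begin{lemma}\label{lem:mbs}
$\ell=O(c)$.
\end{lemma}
\begin{proof}
Suppose that the players hold subsets of $[\ell]$ whose union misses at most one element. They replace each $j$ by $B_j$, and player 1 adds $Z\setminus\bigcup_jB_j$. The value of $f$ tells them whether an element is missing. For two players this is unique disjointness, which needs $\Omega(\ell)$ bits~\cite{KS,Raz}. Apply Theorem~\ref{thm:linear}.
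\end{proof}

\begin{lemma}\label{lem:rank}
$\log r=O(c^2\log n)$.
\end{lemma}
\begin{proof}
We first find a core set of variables, as in \cite{BBCDL}. By the Sauer--Shelah lemma, the monomials shatter a set $B$ of size $d\ge\log r/\log(n+1)$. Let $W\subseteq B$ and set $y_e=0$ on $W$. The coefficient of $\prod_{e\in B\setminus W}y_e$ is a nonzero multilinear polynomial in the variables outside $B$. So these variables have a Boolean assignment that leaves a function of full degree $|B\setminus W|$.

By Huang's theorem~\cite{Hua}, sensitivity is at least the square root of degree. Hence there is a set $Z_W\supseteq W$ at which $f$ is sensitive to at least $\sqrt{|B\setminus W|}$ elements of $B\setminus W$. At most $\ell$ of them lie in $Z_W$. Let $S_W$ consist of the others.

Choose $W\subseteq B$ uniformly. Give $Z_W$ to player $k$, and give the other players independent uniformly random subsets of $W$. Adding any $e\in S_W$ to the input of a player $i<k$ changes $f$, so it moves the law of the answer by $\Omega(1)$ in $h^2$. Apply Lemma~\ref{lem:mask} with $\eta=1/2$ to each link $i<k$ and each setting of the public coins. By convexity and \eqref{eq:links},
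\[
(k-1)\,\E|S_W|=O(ck+k).
\]
Thus $\sqrt d=O(\E\sqrt{|B\setminus W|})=O(\ell+\E|S_W|)=O(c)$.
\end{proof}

By \eqref{eq:klmy} and the two lemmas, $\GT(f)=O(c^4\log^2n)$. This proves Theorem~\ref{thm:total}.

\section{Applications}\label{sec:apps}

\paragraph{Disjointness, Tribes and distinct elements.}
The two-player bounds for disjointness~\cite{KS,Raz} and Tribes~\cite{JKS} are linear, so Theorem~\ref{thm:linear} gives the communication bounds of \cite{BEOPV,CM}. For distinct elements, encode $x,y\in\{0,1\}^m$ as $a=\{(j,x_j)\}$ and $b=\{(j,y_j)\}$. Then $|a\cup b|-m$ is their Hamming distance. The $\Omega(m)$ bound for Gap-Hamming~\cite{CR} now shows that a $(1+\gamma)$-approximation needs $\Omega(k\min(n,1/\gamma^2))$ bits, as proved in \cite{WZ14}.

\paragraph{Formulas of any depth.}
Let $f$ be a balanced alternating AND--OR tree of depth $d$ on the $n$ indicator bits of $Z$, with AND gates at the bottom. Jayram, Kopparty and Raghavendra~\cite{JKR} proved $R(f)\ge n/2^{O(d)}$. Theorem~\ref{thm:linear} therefore extends \cite{CM} from depth two to all depths.

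\begin{corollary}
Every such formula has $R_k(f)\ge nk/2^{O(d)}$.
\end{corollary}

\paragraph{Graph problems.}
Let the players hold possibly overlapping sets of edges on $N$ vertices.

\begin{corollary}
Every graph problem that needs $\Omega(N^2)$ bits for two players needs $\Theta(kN^2)$ bits for $k$ players. Every graph problem that needs $\Omega(m)$ bits for two players on graphs with $O(m)$ edges needs $\Omega(km/\log^3N)$ bits for $k$ players.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{thm:linear}. For the second, apply Theorem~\ref{thm:quad} with $D=O(m\log N)$, and note that $D=O(R_k(f)\log N)$.
\end{proof}

\paragraph{Majority in place of union.}
If $m-1$ out of $2m-1$ players hold $[n]$, then the coordinate-wise majority is the union of the other inputs. So every $f$ with $R(f)=\Omega(n)$ also costs $\Omega(nk)$ when it is applied to the coordinate-wise majority of $k=2m-1$ inputs.

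\section{Concluding Remarks}

\subsection{A Brief Comparison to Earlier Methods}

Symmetrization keeps one link and discards the others, so its two-player problem must fit on a single link. The direct-sum method of \cite{BEOPV,CM} keeps one or two coordinates, so it needs a function that decomposes by coordinates. Our reduction keeps all links and all coordinates, and it gains the factor $k$ by compression. It never examines $f$ or chooses a distribution on the two-player inputs. For this reason it accepts a two-player lower bound however that bound was proved.

\subsection{Limitations and Future Directions}

First, the noise requires that an element can be held by many players. Some such assumption is needed, because disjoint inputs can all be sent with $O(n\log k+k)$ bits.

Second, Theorems~\ref{thm:sample} and \ref{thm:quad} have an additive term $D$, and they lose logarithmic factors on sparse problems. They therefore do not give sharp logarithmic factors for problems such as connectivity. We also do not know the best exponent in Theorem~\ref{thm:total}.

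Third, our proof uses private links. On a blackboard, disjointness needs $\Omega(n\log k)$ bits~\cite{BO}. We leave open whether this holds for every union problem with $R(f)=\Omega(n)$.

\begin{thebibliography}{99}\small
\bibitem{BJKS} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 2004.
\bibitem{BBCR} B.~Barak, M.~Braverman, X.~Chen and A.~Rao. How to compress interactive communication. \emph{SIAM J. Comput.}, 2013.
\bibitem{BBCDL} S.~K.~Bhattacharya, F.~Byramji, A.~Chattopadhyay, Y.~Dahiya and S.~Lovett. Quantum--classical equivalence for AND-functions. arXiv:2606.03249, 2026.
\bibitem{BEOPV} M.~Braverman, F.~Ellen, R.~Oshman, T.~Pitassi and V.~Vaikuntanathan. Tight bounds for set disjointness in the message passing model. \emph{FOCS}, 2013. arXiv:1305.4696.
\bibitem{BO} M.~Braverman and R.~Oshman. On information complexity in the broadcast model. \emph{PODC}, 2015.
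\bibitem{BR} M.~Braverman and A.~Rao. Information equals amortized communication. \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{CR} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of Gap-Hamming-Distance. \emph{SIAM J. Comput.}, 2012.
\bibitem{CKM} S.~Chakraborty, C.~Kayal, R.~Mittal, M.~Paraashar, S.~Sanyal and N.~Saurabh. On the composition of randomized query complexity and approximate degree. arXiv:2307.03900, 2023.
\bibitem{CM} A.~Chattopadhyay and S.~Mukhopadhyay. Tribes is hard in the message passing model. \emph{STACS}, 2015. arXiv:1602.06079.
\bibitem{Hua} H.~Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Ann. of Math.}, 2019.
\bibitem{JKR} T.~S.~Jayram, S.~Kopparty and P.~Raghavendra. On the communication complexity of read-once $\mathrm{AC}^0$ formulae. \emph{CCC}, 2009.
\bibitem{JKS} T.~S.~Jayram, R.~Kumar and D.~Sivakumar. Two applications of information complexity. \emph{STOC}, 2003.
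\bibitem{KS} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.}, 1992.
\bibitem{KLMY} A.~Knop, S.~Lovett, S.~McGuire and W.~Yuan. Log-rank and lifting for AND-functions. \emph{STOC}, 2021. arXiv:2010.08994.
\bibitem{LE} C.~T.~Li and A.~El Gamal. Strong functional representation lemma and applications to coding theorems. \emph{IEEE Trans. Inf. Theory}, 2018.
\bibitem{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.}, 2008.
\bibitem{PVZ} J.~M.~Phillips, E.~Verbin and Q.~Zhang. Lower bounds for number-in-hand multiparty communication complexity, made easy. \emph{SODA}, 2012. arXiv:1107.2559.
\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem{Raz} A.~A.~Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.}, 1992.
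\bibitem{WZ13} D.~P.~Woodruff and Q.~Zhang. When distributed computation is communication expensive. \emph{DISC}, 2013. arXiv:1304.4636.
\bibitem{WZ14} D.~P.~Woodruff and Q.~Zhang. An optimal lower bound for distinct elements in the message passing model. \emph{SODA}, 2014.
\end{thebibliography}

\appendix

\section{Omitted Proof for a Single Bit}\label{app:bit}

\begin{proof}[Proof of Lemma~\ref{lem:bit}]
Say that $x=1$ has probability $\beta$, and let $\bar P=\beta P_1+(1-\beta)P_0$. Then
\[
I(x;V)=\beta\,\KL(P_1\|\bar P)+(1-\beta)\,\KL(P_0\|\bar P).
\]
Part (a) follows from $\KL\ge h^2$ and the triangle inequality.

For $0\le u\le L$ with $L\ge2$, we have $u\ln u-u+1=O(\log L)(\sqrt u-1)^2$. Hence $P\le LQ$ implies $\KL(P\|Q)=O(\log L)\,h^2(P,Q)$. Now $P_1\le\bar P/\beta$ and $P_0\le2\bar P$. By convexity, $h^2(P_1,\bar P)\le h^2(P_0,P_1)$ and $h^2(P_0,\bar P)\le\beta h^2(P_0,P_1)$. So
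\[
I(x;V)=O(\beta\log(1/\beta))\,h^2(P_0,P_1).
\]
For (b), if $\beta\le\theta$ then $I(x;V')\le H(\theta)$. Otherwise apply the last bound to $V'$, and use
\[
\beta h^2(P'_0,P'_1)\le3\beta\big(h^2(P'_0,P_0)+h^2(P_0,P_1)+h^2(P_1,P'_1)\big)=O\big(\E\,h^2(P_x,P'_x)+I(x;V)\big).\qedhere
\]
\end{proof}

\section{Omitted Proof for the Flags}\label{app:flag}

\begin{proof}[Proof of Lemma~\ref{lem:flag}]
Let $d=\|\sqrt p-\sqrt q\|_2$, and let $K\ge10$ be a constant chosen below. Put
\[
\psi_y=\min\big(\pi/2,\ \pi d/\sqrt{p(y)}\big),\qquad\varphi=\min(\pi/2,\ Kd).
\]
Draw $y\sim p$, and raise the flag with probability $1-\cos^2\psi_y\cos^2\varphi$. The value of $\psi_y$ is irrelevant when $p(y)=0$.

(a) We have $\kappa\le\sum_yp(y)(\psi_y^2+\varphi^2)\le(2\pi^2+K^2)d^2$.

(b) Put $u=\sqrt{p(y)}\le1$. The functions $u\cos\psi_y$ and $u\sin\psi_y$ are Lipschitz in $(u,d)$. Indeed they are continuous, and where $\psi_y<\pi/2$ we have $u|\partial_u\psi_y|\le\pi/2$ and $u\,\partial_d\psi_y=\pi$. The square roots of the probabilities of $(y,\text{no flag})$ and $(y,\text{flag})$ are
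\[
u\cos\psi_y\cos\varphi\qquad\text{and}\qquad\big\|(u\sin\psi_y,\ u\cos\psi_y\sin\varphi)\big\|_2 ,
\]
so they too are Lipschitz in $(u,d)$. Finally, $d$ is $1$-Lipschitz in $\sqrt p$.

(c) If $\kappa<1$ then $Kd<\pi/2$. So $\kappa':=\sum_yp(y)\sin^2\psi_y\le2\pi^2d^2\le1/2$, and $\tilde p(y)=p(y)\cos^2\psi_y/(1-\kappa')$. If $\tilde p(y)>0$ then $\sqrt{p(y)}>2d$, and hence $q(y)\ge p(y)/4$. Thus $\tilde p\le8q$. Also $\tilde p$ is within total variation distance $\kappa'$ of $p$, so $h^2(\tilde p,q)=O(d^2)$.

For $0\le w\le8$ we have $w^4-1-4(w-1)=O((\sqrt w-1)^2)$. Averaging over $w=\tilde p(y)/q(y)$ with $y\sim q$ gives $\E\,w^4\le1+K_0d^2$, where $K_0$ does not depend on $K$. On the other hand, $\kappa\ge\sin^2\varphi\ge(2Kd/\pi)^2$. Choose $K$ so that $(2K/\pi)^2\ge2K_0$.
\end{proof}

\section{Omitted Proof for the Simulation}\label{app:sim}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
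We may assume that $\lambda_t>0$ almost surely whenever $\kappa_t>0$, since otherwise the bound is infinite. Generate the run as follows. At step $t$ draw a uniform $u_t\in[0,1]$, raise the flag if $u_t<\kappa_t$, and then draw the bit from its law given the flag. The protocol works in phases. Each phase samples the run, together with the numbers $u_t$, up to the next flag or up to a leaf.

\emph{The target law of a phase.}
Let $Q$ be the public law of a sequence $\omega=(u_t,y_t)_t$ leading from the current node to a leaf, with $u_t$ uniform and $y_t\sim q_t$. Let $\sigma_A$ be the first of Alice's steps with $u_t<\kappa_t$, or $\infty$ if there is none. Let $L_A(\omega)$ be the product of $\tilde p_t(y_t)/q_t(y_t)$ over her steps $t<\sigma_A$. She can compute both from $\omega$. Define $\sigma_B$ and $L_B$ in the same way for Bob.

The measure $L_AL_BQ$ is a probability law. Under it the $u_t$ are uniform, and each party's bits follow $\tilde p$ before its own stopping time and $q$ from then on. So it agrees with the true run on $u_t$ for $t\le\sigma$ and on $y_t$ for $t<\sigma$, where $\sigma=\min(\sigma_A,\sigma_B)$.

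We claim that $\E_QL_A^4\le2$. Multiply the fourth power of Alice's partial product by $2$ before time $\sigma_A$, and by $1$ from then on. At one of her steps before she has stopped, Lemma~\ref{lem:flag}(c) shows that the factor $2$ is replaced in expectation by at most
\[
\kappa+2(1-\kappa)(1+\kappa/2)\le2 .
\]
The process is thus a supermartingale, which proves the claim. Likewise $\E_QL_B^4\le2$.

\emph{Sampling $\omega$ with $O(1)$ expected bits.}
Take a public Poisson process of points $(x,x',\omega)$ with $x,x'\ge0$ and intensity $dx\,dx'\,Q(d\omega)$. Call a point \emph{good} if $x\le L_A(\omega)$ and $x'\le L_B(\omega)$. The number of good points is Poisson with mean $1$. Given this number, their sequences $\omega$ are independent with law $L_AL_BQ$.

Rank the points by $\max(x,x')$. Alice sends the ranks of the points with $x'\le x\le L_A(\omega)$, and Bob sends those with $x<x'\le L_B(\omega)$. Every good point is on one of the two lists, and the other party confirms or rejects each listed point with one bit. A point with $\max(x,x')=x$ has expected rank $1+x^2$. So even in unary, the expected length of Alice's list is
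\[
O\Big(1+\E_Q\int_0^{L_A}x(1+x^2)\,dx\Big)=O(1),
\]
and the same holds for Bob. They choose a good point uniformly with public coins, or start again with a new process if there is none. The chosen $\omega$ has exactly the law $L_AL_BQ$.

\emph{Finding $\sigma$.}
Two bits decide whether $\sigma=\infty$, in which case the run is complete. Otherwise, both parties compute $\lambda_t$ along $\omega$ as if no flag had been raised in this phase, which is correct for $t\le\sigma$. Let the \emph{level} $\ell_t$ be the least integer $\ell\ge0$ with $u_t<2^\ell\lambda_t$. Let $j_t$ be the number of steps $t'\le t$ of the phase with $\ell_{t'}=\ell_t$. Give step $t$ the public weight
\[
w_t=\frac1{4(\ell_t+1)^2j_t^2},
\]
where $\ell_t=\infty$ and $w_t=0$ if $\lambda_t=0$. The weights sum to less than $1$.

The parties search for $\sigma$ by comparing it with the weighted median of the remaining interval. Each comparison takes $O(1)$ bits, and it either finds $\sigma$ or halves the remaining weight. The search therefore costs $O(\log(1/w_\sigma))=O(1+\ell_\sigma+\log j_\sigma)$ bits. Since $u_\sigma<\kappa_\sigma$ and $\log x\le x$,
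\[
\ell_\sigma\le1+\log^+(\kappa_\sigma/\lambda_\sigma),\qquad
\log j_\sigma\le2\ell_\sigma+j_\sigma4^{-\ell_\sigma}\le2\ell_\sigma+\sum_{t\le\sigma}4^{-\ell_t}.
\]
The owner of step $\sigma$ then draws its bit from the law given a flag, and sends it. The rest of $\omega$ is discarded and the next phase begins.

\emph{The total cost.}
The retained steps have exactly the law of the true run. There is at most one more phase than there are flags, so the expected communication is
\[
O\Big(1+\E\sum_t\Big(\mathbf 1[u_t<\kappa_t]\big(1+\log^+(\kappa_t/\lambda_t)\big)+4^{-\ell_t}\Big)\Big).
\]
Given the earlier steps of the run, $u_t$ is uniform. Hence the indicator has mean $\kappa_t$, and $4^{-\ell_t}$ has mean at most $\sum_{\ell\ge0}4^{-\ell}2^\ell\lambda_t=2\lambda_t$.
\end{proof}

\end{document}
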